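\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Xmc}{\mathcal{X}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Zbbb}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\PGL}{\mathrm{PGL}(3,\mathbb{R})}
\newcommand{\tb}{\mathbf{t}}

\begin{document}

\title{Eruption flows without coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus $g\geq 2$, and let $\Cmc(S)$ be the deformation space of convex real projective structures on $S$. Its points are marked quotients of properly convex domains in $\RP$. Goldman \cite{Gol90} proved that $\Cmc(S)$ is a cell of dimension $16g-16$, and Choi--Goldman \cite{CG} identified it with the Hitchin component for $\PGL$. Every simple closed curve carries two twist flows on $\Cmc(S)$, called shearing and bulging \cite{Gol86,Gol13}. A pants decomposition thus provides $6g-6$ flows, which is $2g-2$ short of half the dimension.

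Wienhard--Zhang \cite{WZ} found the missing flows. They introduced an elementary eruption, which deforms a convex domain along an inscribed triangle. To define the eruption flow of a pair of pants, they cut it into two ideal triangles and erupt all lifts of these, for time $t$ and $-t$ respectively. The purpose of this article is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorems 1.1, 6.2 and 6.4]{WZ}}]\label{thm:intro}
Let $\Pmc$ be a pants decomposition of $S$, and let $\Tmc$ be an ideal triangulation adapted to $\Pmc$. The $6g-6$ shearing and bulging flows of the pants curves and the $2g-2$ eruption flows of the pairs of pants are defined on $\Cmc(S)$ for all time, and they commute pairwise. The action of $\Rbbb^{8g-8}$ that they generate is real analytic and free. In particular, its orbits are injectively immersed submanifolds of half the dimension of $\Cmc(S)$.
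\end{thm}

The argument in \cite{WZ} produces the limit of the infinite composition from the Bonahon--Dreyer parametrization \cite{BD}. It then follows cross ratios and triple ratios through a combinatorial decomposition of the triangulation, using the Fock--Goncharov coordinates \cite{FG}. Complete proofs were given by Sun--Wienhard--Zhang \cite{SWZ}, for all $\mathrm{PGL}(n,\Rbbb)$. They modify the Bonahon--Dreyer coordinates and show that the flows become translations in the new ones.

Our proof uses no coordinates on $\Cmc(S)$. It rests on two observations. First, across a corner of a triangle, an eruption is a dilation of the affine plane complementary to the tangent line at that corner. The triangles that spiral onto a pants curve share this affine plane, and their dilation ratios are alternately inverse. Two consecutive triangles therefore give a translation, and the infinite product becomes a geometric series of vectors (Lemma~\ref{lem:fan}). Second, finite and infinite compositions are characterized by the same two local rules, and these rules are preserved by pointwise multiplication (Lemma~\ref{lem:add}). This gives all the flow and commutation relations at once. The only results that we quote are the classical ones in Theorem~\ref{thm:classical}, which \cite{WZ} also relies on.

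Several ingredients come from earlier work. Recording a deformation by the transformation applied to each piece is the standard way to treat earthquakes and bending \cite{Thu,EM}. Dreyer \cite{Dre} and Pfeil \cite{Pfe} use it for small shearing deformations of Anosov representations, and Pfeil's results include analogues of our Lemma~\ref{lem:add} and Proposition~\ref{prop:rep} in that setting. Corner transformations appear as the left and right eruptions of Bonahon--S\"ozen--Zeybek \cite{BSZ}. That two consecutive triangles contribute a unipotent element, whose conjugates have a convergent product, is already in the proof of \cite[Lemma 6.6]{WZ}.

One point in the definition of the flows needs care. In \cite[Section 6.2]{WZ} the product is written as if the triangles could be erupted one at a time. Read literally, that sequence does not converge. We group the spiralling triangles in pairs, as the computation in the proof of \cite[Lemma 6.6]{WZ} does; the need to order the factors is also stressed in \cite{SWZ}. Proposition~\ref{prop:order} shows that a grouping is necessary, and that the family of flows in Theorem~\ref{thm:intro} does not depend on which of the two pairings is used. The internal bulging flows of \cite{WZ} are not part of Theorem~\ref{thm:intro}, and we do not discuss them.

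Section~\ref{sec:elementary} describes the elementary flows on convex domains. Section~\ref{sec:background} collects what we need about $\Cmc(S)$ and $\Tmc$. In Section~\ref{sec:flows} we define the flows on $\Cmc(S)$ and prove the theorem.

\section{Elementary flows on convex domains}\label{sec:elementary}

Fix an oriented circle $S^1$. Let $\Dmc$ be the set of homeomorphisms $\xi$ from $S^1$ onto the boundary of a strictly convex domain $\Omega_\xi\subset\RP$ with $C^1$ boundary. A sequence converges in $\Dmc$ if the maps converge pointwise and the domains converge in the Hausdorff distance. We write $\xi^*(x)$ for the tangent line at $\xi(x)$, and $\hat\xi(x):=(\xi(x),\xi^*(x))$ for the corresponding flag. No three of the tangent lines are concurrent. The class of $\xi$ in $\PGL\backslash\Dmc$ is denoted by $[\xi]$.

\subsection{Shearing, bulging and eruption}

A \emph{cell} $\sigma$ is an ordered pair, or a cyclically ordered triple, of distinct points of $S^1$. These \emph{vertices} cut $S^1$ into two or three closed \emph{arcs}. A \emph{parameter} for $\sigma$ is an element of $\Rbbb^2$ if $\sigma$ is a pair, and of $\Rbbb$ if $\sigma$ is a triple. Given $\xi\in\Dmc$ and a parameter $v$, we attach to each arc $I$ an element $h^\xi_{\sigma,I}(v)\in\PGL$, following \cite[Section 4]{WZ}.

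\begin{itemize}
\item Let $\sigma=(x,y)$ and $v=(s,b)$. Take a basis whose vectors span $\xi(x)$, $\xi^*(x)\cap\xi^*(y)$, $\xi(y)$. The arc to the left of $\sigma$ receives
\[\diag\big(e^{s/2-b/6},\,e^{b/3},\,e^{-s/2-b/6}\big),\]
and the arc to the right receives the inverse matrix.
\item Let $\sigma=(x_1,x_2,x_3)$ and $v=t$. With indices modulo $3$, let $I_k$ be the arc that does not contain $x_k$, and let $q_k:=\xi^*(x_{k-1})\cap\xi^*(x_{k+1})$. The arc $I_k$ receives $\diag(1,e^{t/3},e^{-t/3})$ in a basis whose vectors span $q_k,q_{k+1},q_{k-1}$.
\end{itemize}

In both cases $v\mapsto h^\xi_{\sigma,I}(v)$ is a homomorphism. For a pair, these transformations fix the two flags $\hat\xi(x)$, $\hat\xi(y)$ and depend only on them. For a triple, they fix the three lines $\xi^*(x_k)$ and depend only on them.

\begin{lem}\label{lem:dilation}
Let $\sigma=(x_1,x_2,x_3)$. The transformation $h^\xi_{\sigma,I_{k+1}}(t)^{-1}\,h^\xi_{\sigma,I_{k-1}}(t)$ fixes the line $\xi^*(x_k)$ pointwise. On the affine plane $\RP\setminus\xi^*(x_k)$ it is the dilation with center $q_k$ and ratio $e^{-t}$.
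\end{lem}

\begin{proof}
In a basis spanning $q_k,q_{k+1},q_{k-1}$ it equals $\diag(e^{2t/3},e^{-t/3},e^{-t/3})$, and $\xi^*(x_k)$ is the line through $q_{k+1}$ and $q_{k-1}$.
\end{proof}

Here $I_{k+1}$ is the arc that ends at $x_k$, and $I_{k-1}$ is the arc that starts there. So for either kind of cell, the transformations of two adjacent arcs agree on the flag at a common endpoint. We can therefore define a closed curve $\xi^{\sigma,v}$ by
\[\xi^{\sigma,v}:=h^\xi_{\sigma,I}(v)\circ\xi\quad\text{on each arc }I.\]

\begin{lem}
The curve $\xi^{\sigma,v}$ belongs to $\Dmc$.
\end{lem}

\begin{proof}
If $\sigma$ is a triple, the three tangent lines bound a closed triangle containing $\Omega_\xi$, and we choose an affine chart containing this triangle. If $\sigma$ is a pair, we choose an affine chart in which $\Omega_\xi$ is bounded and the two tangent lines bound a strip. Positive diagonal matrices preserve the triangle or the strip. So as the parameter runs from $0$ to $v$, each arc moves through strictly convex $C^1$ arcs in the chart, and the tangent lines at its endpoints do not move. By continuity, the oriented tangent directions at its endpoints and the angle through which its tangent turns are unchanged. Hence $\xi^{\sigma,v}$ is a closed $C^1$ curve whose tangent turns strictly monotonically through $2\pi$. Such a curve bounds a strictly convex domain.
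\end{proof}

\begin{definition}
The map $[\xi]\mapsto[\xi^{\sigma,v}]$ on $\PGL\backslash\Dmc$ is the \emph{elementary deformation} along $\sigma$ with parameter $v$. It is a \emph{shearing} if $v=(s,0)$, a \emph{bulging} if $v=(0,b)$, and an \emph{eruption} if $\sigma$ is a triple.
\end{definition}

\subsection{A convergence criterion}

\begin{lem}\label{lem:dense}
Let $\xi_n,\xi\in\Dmc$. If $\hat\xi_n(x)\to\hat\xi(x)$ for all $x$ in a dense set $V\subset S^1$, then $\xi_n\to\xi$ in $\Dmc$.
\end{lem}

\begin{proof}
Let $I$ be an interval with endpoints $x,y\in V$, and let $z\in V$ be interior to $I$. The lines $\xi_n^*(x)$, $\xi_n^*(y)$ and the line through $\xi_n(x)$, $\xi_n(y)$ bound four triangles. By convexity, $\xi_n(I)$ lies in the closed triangle that contains $\xi_n(z)$. These triangles converge to the corresponding triangle of $\xi$. Since $\partial\Omega_\xi$ is $C^1$, we can cut $S^1$ into finitely many such intervals for which the triangles of $\xi$ are as small as we like. Thus $\xi_n\to\xi$ uniformly. Taking convex hulls in an affine chart containing $\overline{\Omega_\xi}$ shows that the domains converge as well.
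\end{proof}

\section{Convex real projective structures and ideal triangulations}\label{sec:background}

\subsection{Classical results}

Let $\Gamma:=\pi_1(S)$. We fix an auxiliary hyperbolic metric on $S$ and take $S^1$ to be the boundary of the universal cover $\widetilde S$. The attracting and repelling fixed points of $\gamma\in\Gamma\setminus\{\id\}$ are denoted by $\gamma^+$ and $\gamma^-$. Let $\Hmc\subset\mathrm{Hom}(\Gamma,\PGL)$ be the set of holonomies of convex real projective structures on $S$.

\begin{thm}\label{thm:classical}\
\begin{enumerate}
\item \textup{(Kuiper \cite{Kui}, Benz\'ecri \cite{Ben}; see \cite[Theorem 3.2]{Gol90}.)} For $\rho\in\Hmc$, the boundary of the invariant convex domain is parametrized by a $\rho$-equivariant map $\xi_\rho\in\Dmc$. If $\gamma\neq\id$, the lift of $\rho(\gamma)$ to $\mathrm{SL}(3,\Rbbb)$ has three distinct positive eigenvalues. The points $\xi_\rho(\gamma^\pm)$ are its attracting and repelling fixed points, and the lines $\xi^*_\rho(\gamma^\pm)$ pass through its third fixed point.
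\item \textup{(Goldman \cite{Gol90}, Choi--Goldman \cite{CG}.)} The set $\Hmc$ is a connected component of $\mathrm{Hom}(\Gamma,\PGL)$. Holonomy identifies $\Cmc(S)$ with the quotient of $\Hmc$ by conjugation. This quotient is a real analytic manifold of dimension $16g-16$, and $\Hmc\to\Cmc(S)$ is a real analytic submersion.
\end{enumerate}
\end{thm}

The map $\xi_\rho$ determines $\rho$, so we may view $\Cmc(S)$ as a subset of $\PGL\backslash\Dmc$ through $[\rho]\mapsto[\xi_\rho]$. By (1), the flags $\hat\xi_\rho(\gamma^\pm)$ are built from the eigenlines of $\rho(\gamma)$. In particular, they depend analytically on $\rho$.

\subsection{The triangulation and its fans}\label{sec:fans}

Let $c_1,\dots,c_{3g-3}$ be the closed geodesics of $\Pmc$, each with a chosen orientation, and let $P_1,\dots,P_{2g-2}$ be the pairs of pants. An \emph{adapted} ideal triangulation $\Tmc$ consists of the $c_j$ and of three disjoint geodesics in each $P_i$, one for each pair of boundary components and spiralling onto these. They cut $P_i$ into two ideal triangles $\Delta_i$ and $\Delta'_i$. The directions of spiralling are fixed in \cite[Section 5.2]{WZ}, but they may be arbitrary here.

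We lift $\Tmc$ to $\widetilde S$. The lifts of the $c_j$ are the \emph{closed edges}. The lifts of the $\Delta_i$ are the \emph{positive} triangles, and those of the $\Delta_i'$ are the \emph{negative} triangles. The closed edges cut $\widetilde S$ into lifted pairs of pants, which are arranged in a tree. Within each of them the triangles are arranged in a trivalent tree, and neighboring triangles have opposite signs.

From now on, a \emph{cell} is a triangle or a closed edge, identified with its vertices in $S^1$. These vertices are fixed points of elements of $\Gamma$, and they are dense in $S^1$. The \emph{sides} of a triangle are its three edges, so that each non-closed edge is a side of two cells. A closed edge has two \emph{sides}, which we think of as copies of it pushed slightly into the two adjacent lifted pairs of pants. The sides of a cell $\sigma$ correspond to its arcs, and we write $h^\xi_{\sigma,a}$ for the transformation attached to the side $a$.

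Let $a$ be a side of a closed edge, lying in the lifted pair of pants $\widetilde P$. The edges of $\widetilde P$ that accumulate on $a$ share one of its endpoints. Call this endpoint $x$ and the other one $y$. The triangles of $\widetilde P$ with vertex $x$ form a sequence $(T_k)_{k\in\Zbbb}$, the \emph{fan} of $a$. The triangle $T_k$ lies between the edges $e_k=\{x,z_k\}$ and $e_{k+1}=\{x,z_{k+1}\}$, and $z_k$ tends monotonically to $y$ as $k\to+\infty$. If $\gamma$ generates the stabilizer of $a$ and $\gamma^-=x$, then $\gamma\cdot T_k=T_{k+2}$. We number each fan so that $T_0$ is positive. This fixes the numbering up to an even shift, so $\Gamma$ preserves the parity of the indices. Every non-closed edge belongs to one fan at each of its two endpoints.

Finally, let $\Xmc$ be the graph with one node for each cell and for each side. Each cell is joined to its sides, and each side of a closed edge is joined to the edge $e_0$ of its fan. By the description above, $\Xmc$ is a tree.

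\section{Flows on $\Cmc(S)$}\label{sec:flows}

A \emph{weight} $w$ assigns a parameter $w_\sigma$ to every cell $\sigma$. A vector
\[\tb=\big((s_j,b_j)_{j=1}^{3g-3},(t_i)_{i=1}^{2g-2}\big)\in\Rbbb^{8g-8}\]
defines a $\Gamma$-invariant weight $w^\tb$. It equals $(s_j,b_j)$ on the lifts of $c_j$, $t_i$ on the lifts of $\Delta_i$, and $-t_i$ on the lifts of $\Delta_i'$. For a finite set $F$ of cells, let $\Phi^F_\tb$ be the composition of the elementary deformations along the cells $\sigma\in F$ with parameters $w^\tb_\sigma$. We will see in Lemma~\ref{lem:finite} that their order does not matter.

\begin{definition}
An \emph{exhaustion} is a sequence $(F_n)$ of finite sets of cells such that every cell lies in $F_n$ for all large $n$. It is \emph{balanced} if for every fan and all large $n$, the indices $k\geq0$ with $T_k\in F_n$ are $0,1,\dots,2m_n-1$ for some $m_n$.
\end{definition}

For example, take an exhaustion whose terms meet each lifted pair of pants in a connected set of triangles, and add to each term the neighbors of its positive triangles. The result is balanced, since it meets each fan in an interval that ends with a negative triangle. This applies to each of the enumerations in \cite[Section 6]{WZ}. There is no condition on the order in which the closed edges appear.

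\begin{thm}\label{thm:main}
Let $[\xi]\in\Cmc(S)$ and $\tb\in\Rbbb^{8g-8}$. For every balanced exhaustion $(F_n)$, the sequence $\Phi^{F_n}_\tb[\xi]$ converges in $\PGL\backslash\Dmc$ to a point $\Phi_\tb[\xi]\in\Cmc(S)$ that does not depend on the exhaustion. The maps $\Phi_\tb$ form a free, real analytic action of $\Rbbb^{8g-8}$ on $\Cmc(S)$.
\end{thm}

By definition, the \emph{shearing} and \emph{bulging flows} of $c_j$ and the \emph{eruption flow} of $P_i$ are the limits obtained when $s_j$, $b_j$ or $t_i$ is the only non-zero coordinate of $\tb$. The orbit maps of a free smooth action are injective immersions, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:intro}.

\subsection{Gluing maps}

\begin{definition}
Let $\xi\in\Dmc$ and let $w$ be a weight. A \emph{gluing map} for $(\xi,w)$ is a map $G$ from the nodes of $\Xmc$ to $\PGL$ with the following properties.
\begin{enumerate}
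\item[(G1)] If $a$ is a side of a cell $\sigma$, then $G(a)=G(\sigma)\,h^\xi_{\sigma,a}(w_\sigma)$.
\item[(G2)] If $a$ is a side of a closed edge and $(e_k)$ are the edges of its fan, then $G(a)=\lim_{m\to+\infty}G(e_{2m})$.
\end{enumerate}
We say that $G$ \emph{carries $\xi$ to} $\eta\in\Dmc$ if $\hat\eta(x)=G(a)\cdot\hat\xi(x)$ for every side $a$ and each endpoint $x$ of $a$.
\end{definition}

\begin{lem}\label{lem:unique}
A gluing map for $(\xi,w)$ is unique up to left multiplication by a constant. If it carries $\xi$ to $\eta$, then $[\eta]$ is determined by $\xi$ and $w$.
\end{lem}

\begin{proof}
Let $G$ and $G'$ be gluing maps. By (G1), the pointwise product $G'G^{-1}$ takes the same value on a cell and on its sides. It is therefore constant along each fan, and by (G2) it takes the same value on $e_0$ and on $a$. Since $\Xmc$ is connected, $G'G^{-1}$ is constant. The second claim follows because the vertices are dense in $S^1$.
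\end{proof}

\begin{lem}\label{lem:add}
Let $G$ be a gluing map for $(\xi,w)$ that carries $\xi$ to $\eta$, and let $G'$ be a gluing map for $(\eta,w')$ that carries $\eta$ to $\zeta$. Then the pointwise product $G'G$ is a gluing map for $(\xi,w+w')$ that carries $\xi$ to $\zeta$.
\end{lem}

\begin{proof}
Only (G1) is not immediate. The transformations $h^\xi_{\sigma,a}$ fix the flags or lines from which they are defined. So by (G1) for $G$, the element $G(\sigma)$ maps these flags or lines of $\xi$ to those of $\eta$. Hence $h^\eta_{\sigma,a}(v)=G(\sigma)\,h^\xi_{\sigma,a}(v)\,G(\sigma)^{-1}$ for all $v$, and
\[G'(a)G(a)=G'(\sigma)\,h^\eta_{\sigma,a}(w'_\sigma)\,G(\sigma)\,h^\xi_{\sigma,a}(w_\sigma)=G'(\sigma)G(\sigma)\,h^\xi_{\sigma,a}(w_\sigma+w'_\sigma).\qedhere\]
\end{proof}

\begin{lem}\label{lem:finite}
Let $\xi\in\Dmc$, let $F$ be a finite set of cells, and let $w$ be the weight that equals $w^\tb$ on $F$ and vanishes elsewhere. There is a gluing map for $(\xi,w)$ that carries $\xi$ to a representative of $\Phi^F_\tb[\xi]$. In particular, $\Phi^F_\tb$ does not depend on the order of its factors.
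\end{lem}

\begin{proof}
By Lemmas~\ref{lem:unique} and~\ref{lem:add}, it suffices to treat $F=\{\sigma\}$. Set $G(\sigma):=\id$. Any other cell or side $u$ lies in the part of $\widetilde S$ that $\sigma$ cuts off along one of its arcs $I$, and we set $G(u):=h^\xi_{\sigma,I}(w_\sigma)$. Then (G1) holds at $\sigma$ by definition. It holds at any other cell because that cell lies in the same part as its sides. Property (G2) holds because $e_k$ lies in the same part as $a$ for large $k$. By construction, $G$ carries $\xi$ to $\xi^{\sigma,w_\sigma}$.
\end{proof}

\subsection{Summing along a fan}

For the rest of the article, let $\rho\in\Hmc$ and $\xi:=\xi_\rho$. The next lemma contains the only infinite product that we need.

\begin{lem}\label{lem:fan}
Consider a fan, with the notation of Section~\ref{sec:fans}. Suppose that $G$ satisfies \textup{(G1)} for $(\xi,w^\tb)$ on the triangles of the fan. Then
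\[\lim_{m\to+\infty}G(e_0)^{-1}G(e_{2m})=U,\]
where $U$ is a translation of the affine plane $\RP\setminus\xi^*(x)$ that depends only on the fan and on $(\rho,\tb)$. The dependence on $(\rho,\tb)$ is real analytic.
\end{lem}

\begin{proof}
Make $\RP\setminus\xi^*(x)$ into a vector space with origin $\xi(y)$. By Theorem~\ref{thm:classical}(1), $\rho(\gamma)$ acts on it as a linear map $A$ with both eigenvalues in $(0,1)$. The points $p_k:=\xi^*(z_k)\cap\xi^*(z_{k+1})$ lie in this plane and satisfy $p_{k+2}=Ap_k$.

Suppose that the fan lies over $P_i$. Its triangles have weights $t_i$ and $-t_i$ alternately, and the passage from $e_k$ to $e_{k+1}$ turns around $x$ in the same direction for all $k$. So by Lemma~\ref{lem:dilation}, $G(e_k)^{-1}G(e_{k+1})$ is the dilation with center $p_k$ and ratio $\lambda$ for even $k$, and ratio $\lambda^{-1}$ for odd $k$. Here $\lambda=e^{\pm t_i}$, with a sign that depends only on the fan. It follows that $G(e_{2m})^{-1}G(e_{2m+2})$ is the map
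\[p\mapsto p_{2m}+\lambda\big(p_{2m+1}+\lambda^{-1}(p-p_{2m+1})-p_{2m}\big)=p+(\lambda-1)A^m(p_1-p_0).\]
Summing over $m\geq0$, we find that $U$ is the translation by
\begin{equation}\label{eq:sum}
(\lambda-1)(\id-A)^{-1}(p_1-p_0).
\end{equation}
The affine plane, its origin and all the terms in \eqref{eq:sum} depend analytically on $(\rho,\tb)$.
\end{proof}

\begin{prop}\label{prop:rep}
There is a gluing map for $(\xi,w^\tb)$ that carries $\xi$ to $\xi_{\rho_\tb}$, for a representation $\rho_\tb\in\Hmc$ that depends analytically on $(\rho,\tb)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fan}, in the presence of (G1), property (G2) says that $G(a)=G(e_0)U$. So the two properties prescribe $G(u)^{-1}G(u')$ for each pair of adjacent nodes $u,u'$ of $\Xmc$, and nothing else. Since $\Xmc$ is a tree, there is a gluing map $G$ with $G(u_0)=\id$ at a chosen node $u_0$. Each $G(u)$ is a finite product of factors $h^\xi_{\sigma,a}(w^\tb_\sigma)^{\pm1}$ and $U^{\pm1}$, so it is analytic in $(\rho,\tb)$.

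Let $\gamma\in\Gamma$. The weight $w^\tb$ and the parity of the indices in the fans are $\Gamma$-invariant, and $h^\xi_{\gamma\sigma,\gamma a}=\rho(\gamma)h^\xi_{\sigma,a}\rho(\gamma)^{-1}$. Hence $u\mapsto G(\gamma u)\rho(\gamma)$ is also a gluing map for $(\xi,w^\tb)$. By Lemma~\ref{lem:unique}, there is a unique $\rho_\tb(\gamma)\in\PGL$ with
\begin{equation}\label{eq:equivariance}
G(\gamma u)\rho(\gamma)=\rho_\tb(\gamma)G(u)\quad\text{for all nodes }u.
\end{equation}
This identity shows that $\rho_\tb$ is a homomorphism. Taking $u=u_0$ shows that it is analytic in $(\rho,\tb)$ and that $\rho_{\mathbf 0}=\rho$. By Theorem~\ref{thm:classical}(2), $\rho_\tb\in\Hmc$ for all $\tb$.

It remains to check that $G$ carries $\xi$ to $\xi_{\rho_\tb}$. Let $a$ be a side of a closed edge, and let $\gamma$ generate its stabilizer. Then \eqref{eq:equivariance} gives $\rho_\tb(\gamma)=G(a)\rho(\gamma)G(a)^{-1}$. Comparing eigenlines, we get $\hat\xi_{\rho_\tb}(\gamma^\pm)=G(a)\cdot\hat\xi(\gamma^\pm)$, as required. Now let $x$ be an endpoint of a non-closed edge $e$. Then $e$ belongs to a fan with common vertex $x$, say the fan of $a$. The element $G(e)^{-1}G(a)$ is a product of dilations and a translation of $\RP\setminus\xi^*(x)$, so it fixes the flag $\hat\xi(x)$. Thus $G(e)\cdot\hat\xi(x)=G(a)\cdot\hat\xi(x)=\hat\xi_{\rho_\tb}(x)$.
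\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjugating $\rho$ conjugates $G$ and $\rho_\tb$. So $\Phi_\tb[\xi_\rho]:=[\xi_{\rho_\tb}]$ defines a real analytic map $\Rbbb^{8g-8}\times\Cmc(S)\to\Cmc(S)$ with $\Phi_{\mathbf 0}=\id$. Since $w^{\tb}+w^{\tb'}=w^{\tb+\tb'}$, Lemmas~\ref{lem:unique} and~\ref{lem:add} give
\[\Phi_{\tb'}\circ\Phi_\tb=\Phi_{\tb+\tb'}.\]

Next we prove convergence. Let $(F_n)$ be a balanced exhaustion, and let $G$ be as in Proposition~\ref{prop:rep}. Lemma~\ref{lem:finite} provides gluing maps $G_n$ that carry $\xi$ to representatives $\xi_n$ of $\Phi^{F_n}_\tb[\xi]$, and we may assume that $G_n(u_0)=\id$. We claim that
\[G_n(u)^{-1}G_n(u')\to G(u)^{-1}G(u')\]
for adjacent nodes $u,u'$. For a cell and one of its sides, the two expressions are equal as soon as the cell lies in $F_n$. For a side $a$ of a closed edge and the edge $e_0$ of its fan, we have for large $n$
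\[G_n(e_0)^{-1}G_n(a)=G_n(e_0)^{-1}G_n(e_{2m_n})=G(e_0)^{-1}G(e_{2m_n}).\]
This tends to $G(e_0)^{-1}G(a)$ because $m_n\to\infty$, which proves the claim. Hence $G_n\to G$ at every node, and so $\hat\xi_n(x)\to\hat\xi_{\rho_\tb}(x)$ at every vertex $x$. By Lemma~\ref{lem:dense}, $\xi_n\to\xi_{\rho_\tb}$ in $\Dmc$.

Finally, suppose that $\Phi_\tb[\xi]=[\xi]$. Then some gluing map $G$ for $(\xi,w^\tb)$ carries $\xi$ to itself. Let $a$ be a side of a triangle $\sigma$. As in the proof of Lemma~\ref{lem:add}, $G(\sigma)$ fixes the tangent lines at the three vertices of $\sigma$, and therefore so does $G(a)$. Thus $G(a)$ is diagonal in a basis spanning $q_1,q_2,q_3$. It also fixes the images under $\xi$ of the two endpoints of $a$. These lie on different coordinate lines and differ from the $q_k$, so $G(a)=\id$. Now Lemma~\ref{lem:dilation} shows that every $t_i$ vanishes. By (G2), $G$ is also the identity on both sides of every closed edge, and then (G1) forces $s_j=b_j=0$. So the action is free.
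\end{proof}

\subsection{The grouping of the triangles}

The following proposition is not needed for Theorem~\ref{thm:main}. It explains the role of the balancing condition.

\begin{prop}\label{prop:order}\
\begin{enumerate}
\item Suppose that on one side of a pants curve $c_j$ we pair the triangles the other way, that is, we number the fans so that $T_0$ is negative. Then Theorem~\ref{thm:main} still holds, and the action changes only by a linear automorphism of $\Rbbb^{8g-8}$. This automorphism adds fixed multiples of one $t_i$ to $s_j$ and $b_j$.
\item Let $t_i\neq0$, and let $(F_n)$ be an exhaustion that adds one cell at a time. Suppose that the triangles $T_0,T_1,\dots$ of some fan over $P_i$ are added in this order. Then $\Phi^{F_n}_\tb[\xi]$ has no limit in $\PGL\backslash\Dmc$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem:fan}, and let $G$ be as in Proposition~\ref{prop:rep}. Since $p_k\to\xi(y)$, we have
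\begin{equation}\label{eq:odd}
\lim_{m\to+\infty}G(e_{2m+1})=G(a)D,
\end{equation}
where $D$ is the dilation with center $\xi(y)$ and ratio $\lambda=e^{\pm t_i}$. In a basis spanning $\xi(x)$, $\xi^*(x)\cap\xi^*(y)$, $\xi(y)$, we have $D=\diag(1,1,\lambda^{-1})$. So $D$ is a product of a shearing and a bulging matrix whose parameters are fixed multiples of $t_i$.

(1) The proof of Theorem~\ref{thm:main} uses only that the parity of the indices is $\Gamma$-invariant, so it applies to the new numbering. For each side $a$ whose fan was renumbered, replace $G(a)$ by $G(a)D$. If $\sigma$ is the closed edge with side $a$, replace $G(\sigma)$ by $G(\sigma)D^{1/2}$, and change the weight of $\sigma$ so that $h^\xi_{\sigma,a}$ is multiplied by $D^{1/2}$. By \eqref{eq:odd}, the result is a gluing map for the new numbering and the new weight. It still carries $\xi$ to $\xi_{\rho_\tb}$, because $D$ fixes $\hat\xi(x)$ and $\hat\xi(y)$.

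(2) Let $G_n$ and $\xi_n$ be given by Lemma~\ref{lem:finite}, and now normalize so that $G_n(a)=G(a)=\id$. Then $\xi_n$, $\xi_{\rho_\tb}$ and $\xi$ have the same flags at $x$ and at $y$. Fix a vertex $z'$ on the other side of the closed edge. Consider the cross ratio of four lines through $\xi_n(x)$: the tangent line and the lines to $\xi_n(y)$, $\xi_n(z_0)$ and $\xi_n(z')$. This is the value at $[\xi_n]$ of a continuous, nowhere zero real function on $\PGL\backslash\Dmc$.

Adding $T_k$ does not move $\xi_n(z')$. It moves $\xi_n(z_0)$ from $G(e_k)^{-1}\xi_{\rho_\tb}(z_0)$ to $G(e_{k+1})^{-1}\xi_{\rho_\tb}(z_0)$. By (G2) and \eqref{eq:odd}, as $k\to\infty$ through even values, these two points tend to $\xi_{\rho_\tb}(z_0)$ and $D^{-1}\xi_{\rho_\tb}(z_0)$. So at these steps the cross ratio is multiplied by factors that tend to $\lambda^{\pm1}\neq1$, and it cannot converge to a non-zero real number.
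\end{proof}

\end{document}
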